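\documentclass[12pt]{article}
\usepackage{geometry,amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}
\allowdisplaybreaks

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{example}{Example}
\newtheorem{assumption}{Assumption}[section]
\newtheorem*{conditionF}{Condition F}
\newtheorem{remark}{Remark}[section]

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\tz}{\tilde z}
\newcommand{\tw}{\tilde w}
\newcommand{\hw}{\hat w}
\newcommand{\eps}{\varepsilon}

\title{Semiparametric Efficiency in Sparse Networks\\ With Degree Heterogeneity}
\author{Claude}
\date{Autonomous unpublished manuscript}

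\begin{document}
\maketitle

\begin{abstract}
We ask how precisely homophily can be estimated in the logit model of network formation with an unrestricted effect for every agent.
The answer is known for dense networks, where every effect can be estimated consistently.
We show that the same projection formula gives an attainable efficiency bound whenever the expected number of links diverges, even if degrees are bounded or most agents have no links.
The joint maximum likelihood estimator attains the bound after a bias correction, and the correction can be dropped in sparse networks.
The exact conditional maximum likelihood estimator also attains it, whereas tetrad logit need not.
A comparison with stratified models explains these results: in a sparse network, knowing the effects up to a function of the agents' covariates brings no efficiency gain.
\end{abstract}

\section{Introduction}

Let $Y_{ij}$ indicate a link between agents $i$ and $j$ in an undirected network of $N$ agents, and let $z_{ij}$ collect the observed attributes of the pair.
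In the model of \citet{graham2017}, links form independently with probability
\begin{align}\label{eq:model}
p_{ij}=\Lambda(a_i+a_j+z_{ij}'\beta),\qquad \Lambda(t)=e^t/(1+e^t).
\end{align}
The parameter of interest is $\beta,$ which measures homophily.
The unobserved effects $a_i$ allow some agents to have many more links than others.
Write $V^k,$ $V^p,$ and $V^{uk}$ for the variance bounds of $\beta$ when the effects are (K) known, (P) known up to an unknown shift in each of several strata, and (UK) unrestricted.
Each is the inverse of a residual Fisher information, and $V^k\le V^p\le V^{uk}.$
The last involves $N$ nuisance parameters, so it is not clear that any estimator reaches it.

In a dense network, every agent has of order $N$ links, and a bias-corrected joint maximum likelihood estimator (MLE) reaches $V^{uk}.$
Most observed networks are sparse.
When expected degrees are bounded, the effects cannot be estimated consistently and a positive fraction of their estimates are infinite.
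The standard remedy is the tetrad logit estimator of \citet{graham2017}, which differences the effects out.
Section 6.4 of \citet{graham2020} lists efficiency in this model among the open questions of the field, noting that tetrad logit is only a composite version of the conditional MLE.

This paper shows that $V^{uk}$ is attainable at every level of sparsity.
We require that the expected number of links diverge, which is necessary for consistency, and we place no lower bound on the effects.
Theorem \ref{thm:jml} proves that the joint MLE, computed after deleting isolated agents, is asymptotically normal with variance $V^{uk}.$
Its bias, measured in standard errors, vanishes in sparse networks, and one correction removes it at all densities.
Thus the incidental parameter problem for $\beta$ disappears in the regime where the effects are hardest to estimate.
Theorem \ref{thm:cml} proves that the exact conditional MLE is efficient in the same generality.

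Our comparison of the three bounds follows one that \citet{kono2023} developed for propensity scores.
He compares efficiency bounds along nested nuisance models and shows that enlarging the model matters only through the distance from its scores to a few specific functions.
A restrictive model can therefore be as hard as an unrestricted one.
In \eqref{eq:model}, the specific function is the coefficient $\pi_i$ in a weighted projection of $z_{ij}$ on additive arrays $\pi_i+\pi_j.$
The gain from a stratification is comparable to the in-class variance of $\pi_i,$ and in a sparse network $\pi_i$ hardly depends on agent $i$'s own effect.
Moreover, individual effects need not be learned.
In our proof, subtracting $\pi_i+\pi_j$ from the covariates cancels exactly the terms of the profile score that are linear in the errors of $e^{\hat a_i},$ however large those errors are relative to $e^{a_i}.$

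\medskip
\noindent\textit{Related Literature.}
The model without covariates is studied by \citet{chatterjee2011} and \citet{rinaldo2013}.
With covariates, the joint MLE and its bias are analyzed by \citet{graham2017}, and in directed and two-way panel models by \citet{fernandezval2016}, \citet{dzemski2019}, and \citet{yan2019}.
These are the closest results to Theorem \ref{thm:jml}, and the variance and bias formulas below are the ones familiar from them.
They require the effects to be bounded or to diverge slowly, and they proceed through consistent estimation of the effects.
\citet{fernandezval2016} also observe that the bias vanishes in the Poisson model, which the logit model approaches as links become rare.
\citet{haberman1977} is an early study of likelihood methods for tables with small cell counts.

Estimators based on conditioning are due to \citet{graham2017}, \citet{charbonneau2017}, and \citet{jochmans2018}.
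Recent work on neighboring models includes \citet{chenwu2026} on nontransferable utility and \citet{wang2026} on probit networks.
For short panels, \citet{hahn1997} shows that conditional likelihood is semiparametrically efficient, but that argument concerns independent units.
We are not aware of an earlier efficiency result for \eqref{eq:model} that covers bounded degrees, or of a limit theory for its exact conditional MLE.
Our treatment of the latter uses the degree-preserving switches behind tetrad logit and behind graph enumeration \citep{mckay1991}, but it needs no enumeration formula.

\section{Setup and Identification}

The links $Y_{ij}=Y_{ji},$ $i<j,$ are independent Bernoulli variables with probabilities \eqref{eq:model}.
The covariates $z_{ij}=z_{ji}\in\R^q$ and the effects $a_i$ are nonrandom; if they are drawn at random, we condition on them.
The dimension $q$ is fixed.
Everything else may change with $N,$ and limits are taken as $N\to\infty.$
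A sum over $j$ for a given $i$ omits $j=i.$
Define
\[
d_i=\sum_jY_{ij},\qquad m=\sum_{i<j}p_{ij},\qquad v_{ij}=p_{ij}(1-p_{ij}),\qquad v_i=\sum_jv_{ij}.
\]

\begin{assumption}\label{ass:bound}
For a constant $M\ge1,$ we have $|z_{ij}|\le M,$ $|\beta|\le M,$ and $a_i\le M$ for all $i,j.$
\end{assumption}

\begin{assumption}\label{ass:links}
$m\to\infty.$
\end{assumption}

The effects may be arbitrarily negative, so expected degrees may differ across agents by any factor.
Assumption \ref{ass:links} cannot be relaxed.
If $m$ is bounded, the laws for two values of $\beta$ and the same effects are mutually contiguous.

Additive covariates cannot be separated from the effects.
Let $\pi_1,\dots,\pi_N\in\R^q$ minimize
\begin{align}\label{eq:proj}
\sum_{i<j}v_{ij}\,|z_{ij}-\pi_i-\pi_j|^2,
\end{align}
and put $\tz_{ij}=z_{ij}-\pi_i-\pi_j.$
The normal equations are
\begin{align}\label{eq:normal}
\sum_jv_{ij}\tz_{ij}=0\quad\text{for every }i.
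\end{align}
With $u^{\otimes2}=uu',$ define the efficient score and the efficient information by
\[
S=\sum_{i<j}\tz_{ij}(Y_{ij}-p_{ij}),\qquad \cI=\sum_{i<j}v_{ij}\tz_{ij}^{\otimes2}.
\]

\begin{assumption}\label{ass:id}
The smallest eigenvalue of $\cI$ is at least $m/M.$
\end{assumption}

These three assumptions are maintained throughout.
Since the parameters may vary with $N,$ our limit results are uniform over sets on which $M$ is fixed and $m$ diverges uniformly.

To measure sparsity, let
\[
w_i=e^{a_i},\qquad W=\sum_iw_i,\qquad \kappa=\frac1W\sum_iw_i^2.
\]
Then $m$ is of the same order as $W^2,$ and $\kappa$ is bounded.
We call the network \emph{sparse} if $\kappa\to0,$ which is equivalent to $\sum_{i<j}p_{ij}^2/m\to0.$

\section{Semiparametric Efficiency Bounds}

\subsection{Derivation}

Let $\cG=\{G_1,\dots,G_K\}$ be a partition of the agents.
Under (P), the effects are known up to adding a vector that is constant on each $G_k.$
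Let $\pi^p$ minimize \eqref{eq:proj} among such vectors, and set $\pi^k=0$ and $\pi^{uk}=\pi.$
For $\circ\in\{k,p,uk\},$ define
\[
\cI^\circ=\sum_{i<j}v_{ij}(z_{ij}-\pi_i^\circ-\pi_j^\circ)^{\otimes2},\qquad V^\circ=(\cI^\circ)^{-1}.
\]
For $h\in\R^q,$ let $P_h$ be the law with parameters
\[
\beta_h=\beta+(\cI^\circ)^{-1/2}h,\qquad a_{h,i}=a_i-(\pi_i^\circ)'(\cI^\circ)^{-1/2}h.
\]
These laws form a $q$-dimensional submodel of the corresponding model.

\begin{theorem}\label{thm:bound}
Let $\ell\ge0$ be symmetric with closed convex sublevel sets, and let $Z\sim N(0,I_q).$
Every sequence of estimators $\check\beta$ satisfies
\[
\sup_F\ \liminf_{N\to\infty}\ \max_{h\in F}\ \E_h\,\ell\big((\cI^\circ)^{1/2}(\check\beta-\beta_h)\big)\ \ge\ \E\,\ell(Z),
\]
where $F$ ranges over the finite subsets of $\R^q.$
\end{theorem}

This is the usual least favorable submodel calculation, and we include it to confirm that it holds under our assumptions.
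The difficulty lies in attaining the bound.

\subsection{Example}

\begin{example}\label{ex:iid}
Let $(X_i,\alpha_i)$ be i.i.d.\ with $\alpha_i$ bounded above.
Put $a_i=\alpha_i+\frac12\log\rho_N$ with $\rho_N\le1,$ and let $z_{ij}=z(X_i,X_j)$ for a bounded symmetric function $z.$
Almost surely, $m$ is of order $N^2\rho_N$ and $\kappa$ is of order $\sqrt{\rho_N}.$
Define the tetrad difference
\[
t_{ijkl}=z_{ij}+z_{kl}-z_{ik}-z_{jl},
\]
which is unchanged when $z$ is replaced by $\tz.$
Summing over distinct indices therefore gives $\sum w_iw_jw_kw_l(b't_{ijkl})^2\le CW^2\,b'\cI b$ for every $b\in\R^q.$
By the strong law for $U$-statistics, Assumption \ref{ass:id} holds for large $N$ and a suitable $M$ if $\E[t_{1234}^{\otimes2}]$ is positive definite.
Our results then cover the whole range $N^{-2}\ll\rho_N\le1.$
Bounded expected degrees correspond to $\rho_N=1/N.$
\end{example}

\section{Efficiency Gains in Stratified Models}

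We next measure the value of restricting the effects.
Let $\bar\pi_k$ be the average of $\pi_i$ over $G_k$ with weights $v_i,$ and define the in-class variance
\[
D_\cG=\sum_{k=1}^K\sum_{i\in G_k}v_i(\pi_i-\bar\pi_k)^{\otimes2}.
\]
The partition may depend on $N.$
The following condition is the counterpart of the one with the same name in \citet{kono2023}.

\begin{conditionF}
$D_\cG/m\to0.$
\end{conditionF}

\begin{theorem}\label{thm:gain}
There is $c>0,$ depending only on $M,$ such that $cD_\cG\le\cI^p-\cI\le2D_\cG$ for large $N$ and every partition.
Consequently, $m(V^{uk}-V^p)\to0$ if and only if Condition F holds.
\end{theorem}

The strata thus need to approximate only $\pi,$ whatever the effects look like.
The next result says when they do.

\begin{proposition}\label{prop:pi}
Let $\delta_{il}=\max_{j\ne i,l}|z_{ij}-z_{lj}|.$
Then $|\pi_i-\pi_l|\le C(\delta_{il}+\kappa+m^{-1/2}),$ where $C$ depends only on $M$ and $q.$
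In particular, Condition F holds if the network is sparse and $\delta_{il}\to0$ uniformly over pairs in the same stratum.
\end{proposition}

For example, suppose that $z_{ij}=z(X_i,X_j)$ and that $X_i$ takes $K$ values.
In a sparse network, the model with one unknown effect per value has the same bound as the model with $N$ unknown effects.

\begin{example}
Suppose that there are two types of agents, each holding a share of $W$ bounded away from zero, and let $z_{ij}$ indicate that $i$ and $j$ have the same type.
Write $m_{11},$ $m_{22},$ and $m_{12}$ for the expected numbers of links within and between the types.
In a sparse network, Proposition \ref{prop:pi} reduces \eqref{eq:proj} to a least squares problem with three cells and two coefficients.
Its solution gives
\[
V^{uk}=(1+o(1))\left(\frac1{4m_{11}}+\frac1{4m_{22}}+\frac1{m_{12}}\right).
\]
Degree heterogeneity within the types does not enter.
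\end{example}

\section{Attaining the Bound With One Effect per Agent}

\subsection{Joint Maximum Likelihood}

Let $(\hat a,\hat\beta)$ maximize the likelihood over $[-\infty,\infty)^N\times\R^q.$
An isolated agent has $\hat a_i=-\infty$ and drops out.
Thus $\hat\beta$ is the ordinary logit estimate with agent dummies, computed on the agents with $d_i>0.$
On these agents, define $\hat p_{ij},$ $\hat v_{ij},$ $\hat v_i,$ $\hat z_{ij},$ and $\hat\cI$ in the same way as $p_{ij},$ $v_{ij},$ $v_i,$ $\tz_{ij},$ and $\cI,$ with $(\hat a,\hat\beta)$ in place of $(a,\beta).$
Let
\[
B=\sum_i\frac{\sum_jv_{ij}p_{ij}\tz_{ij}}{v_i},\qquad
\hat B=\sum_{i:d_i>0}\frac{\sum_{j:d_j>0}\hat v_{ij}\hat p_{ij}\hat z_{ij}}{\hat v_i},\qquad
\hat\beta^{bc}=\hat\beta-\hat\cI^{-1}\hat B.
\]
Estimators may be defined arbitrarily when they do not exist.

\begin{theorem}\label{thm:jml}
With probability tending to one, the joint MLE exists and is unique.
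Moreover,
\[
\hat\beta-\beta=\cI^{-1}(S+B)+o_p(m^{-1/2}),\qquad |B|=O(\kappa\sqrt m),
\]
while $\hat\cI=\cI+o_p(m)$ and $\hat B=B+o_p(\sqrt m).$
Consequently,
\[
\hat\cI^{1/2}(\hat\beta^{bc}-\beta)\to N(0,I_q)\quad\text{in distribution}.
\]
If the network is sparse, the same limit holds for $\hat\beta$ itself.
\end{theorem}

Each $P_h$ under (UK) satisfies our assumptions with a larger $M,$ and its efficient information is $\cI+o(m).$
Hence $\hat\beta^{bc}$ gives equality in Theorem \ref{thm:bound} for every bounded continuous loss of the stated form.
Wald intervals based on $\hat\beta^{bc}$ and $\hat\cI$ are valid without knowing how sparse the network is.
In a sparse network, the standard errors reported for a logit regression with agent dummies are already correct.

\subsection{Conditional Maximum Likelihood}

The degree sequence $d=(d_1,\dots,d_N)$ is sufficient for the effects.
With $T(y)=\sum_{i<j}z_{ij}y_{ij},$ the conditional log-likelihood is
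\[
\cL_c(b)=T(Y)'b-\log\sum_{y:\,d(y)=d}\exp\{T(y)'b\},
\]
where the sum runs over all simple graphs with the observed degrees.
Let $\hat\beta^c$ be any maximizer.

\begin{theorem}\label{thm:cml}
With probability tending to one, $\hat\beta^c$ exists, and
\[
\hat\beta^c-\beta=\cI^{-1}S+o_p(m^{-1/2}).
\]
\end{theorem}

Conditioning on all $N$ degrees therefore loses no information to first order.
The theorem also shows that $\hat\beta^{bc},$ which requires only a concave maximization, is equivalent to an estimator defined by a sum over graphs.

\begin{remark}
Tetrad logit need not be efficient.
\citet{graham2017} shows that it is asymptotically linear in the H\'ajek projection of its score.
For scalar $z$ and the sparse sequences covered by his theorem, this projection is proportional to $\sum_{i<j}\phi_{ij}(Y_{ij}-p_{ij})$ to first order, where
\[
\phi_{ij}=\sum_{k,l}\frac{p_{kl}\,t_{ijkl}}{1+\exp(t_{ijkl}\beta)}.
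\]
Efficiency requires $\phi$ to be proportional to $\tz$ in the limit.
Take equal effects, let $X_i$ be uniform on $\{(\pm1,0),(0,\pm1)\},$ and set $z_{ij}=X_i'X_j.$
By symmetry, $\tz$ is $z$ minus a constant in the limit, so $\phi$ would have to be affine in $z.$
With $y=e^\beta,$ summing over the sixteen values of $(X_k,X_l)$ gives, up to a common factor,
\[
\phi(1)=\frac{4y}{1+y^4}+\frac{8+4y}{1+y^2},\quad
\phi(0)=\frac{2(1-y^2)}{1+y^2},\quad
\phi(-1)=-\frac{4y^3}{1+y^4}-\frac{8y^2+4y}{1+y^2}.
\]
The second difference is $4(1-y^2)\{y/(1+y^4)+1/(1+y^2)\},$ which is nonzero for every $\beta\ne0.$
\end{remark}

\begin{remark}
The proofs use the logistic link and the upper bound on the effects.
We make no claim for other links, or for hubs whose expected degree is of larger order than $\sqrt m.$
\end{remark}

\appendix
\section{Proofs}

\subsection{Preliminaries}

We write $\lesssim$ and $\asymp$ for inequalities up to constants that do not depend on $N$ or on the agents, and we take $N$ large.
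The abbreviation w.h.p.\ means with probability tending to one.
A matrix is called \emph{bounded} if it is nonrandom and its entries are uniformly $O(1).$
Expressions involving $z$ are treated one coordinate at a time when convenient.

Let $f(x)=x/(1+x)$ and
\[
e_{ij}=e^{z_{ij}'\beta},\quad x_{ij}=w_iw_je_{ij},\quad Q_{ij}=\frac{e_{ij}}{(1+x_{ij})^2},\quad r_i=\sum_jQ_{ij}w_j,\quad\lambda_i=\sum_jp_{ij},
\]
with $Q_{ii}=0.$
Then $p_{ij}=f(x_{ij}),$ $v_{ij}=w_iw_jQ_{ij},$ and $v_i=w_ir_i.$
Since $w_i\le e^M$ and $m\to\infty,$ we have $W\to\infty$ and
\begin{align}\label{eq:orders}
p_{ij}\asymp v_{ij}\asymp w_iw_j,\quad 1-p_{ij}\asymp1,\quad \lambda_i\asymp v_i\asymp w_iW,\quad r_i\asymp W,\quad m\asymp W^2.
\end{align}
The eigenvalues of $\cI^k,$ $\cI^p,$ and $\cI$ are of order $W^2.$
Put $\psi(t)=\min(t^2,|t|).$

\begin{lemma}\label{lem:weights}
Let $\omega_i\ge0$ and $\Omega=\sum_i\omega_i>0$ satisfy $\max_i\omega_i\le\Omega/4.$
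For all real $u_i,$
\[
\sum_{i<j}\omega_i\omega_j(u_i+u_j)^2\ge\frac\Omega2\sum_i\omega_iu_i^2,\qquad
\sum_{i<j}\omega_i\omega_j\psi(u_i+u_j)\ge\frac\Omega{144}\sum_i\omega_i\psi(u_i).
\]
\end{lemma}

\begin{proof}
The first sum equals $\Omega\sum_i\omega_iu_i^2+(\sum_i\omega_iu_i)^2-2\sum_i\omega_i^2u_i^2.$
For the second, the identity $2u_i=(u_i+u_j)+(u_i+u_k)-(u_j+u_k)$ and $\psi(3t)\le9\psi(t)$ give
\[
\psi(u_i)\le9\{\psi(u_i+u_j)+\psi(u_i+u_k)+\psi(u_j+u_k)\}.
\]
Multiply by $\omega_i\omega_j\omega_k$ and sum over distinct $i,j,k.$
The left side is at least $\frac38\Omega^2\sum_i\omega_i\psi(u_i).$
The right side is at most $54\Omega\sum_{i<j}\omega_i\omega_j\psi(u_i+u_j).$
\end{proof}

\begin{lemma}\label{lem:pi}
For every partition, $\max_i|\pi_i^p|\lesssim1.$
In particular, $\pi$ and $\tz$ are bounded.
\end{lemma}

\begin{proof}
A projection does not increase the norm, so $\sum_{i<j}v_{ij}|\pi_i^p+\pi_j^p|^2\lesssim W^2.$
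Lemma \ref{lem:weights} gives $\sum_iw_i|\pi_i^p|^2\lesssim W,$ and hence $\sum_iw_i|\pi_i^p|\lesssim W.$
By the normal equations, the value of $\pi^p$ on a stratum $G$ is
\[
\sum_{i\in G}\sum_jv_{ij}(z_{ij}-\pi_j^p)\Big/\sum_{i\in G}v_i.
\]
This is bounded because $v_{ij}\lesssim v_iw_j/W.$
The partition into singletons gives $\pi.$
\end{proof}

By the Lindeberg theorem, it follows that $\cI^{-1/2}S\to N(0,I_q)$ in distribution.

\subsection{Proof of Theorem \ref{thm:bound}}

\begin{proof}
Under $P_h,$ the index of the pair $ij$ is shifted by $\tau_{ij}=(z_{ij}-\pi_i^\circ-\pi_j^\circ)'(\cI^\circ)^{-1/2}h.$
These shifts are uniformly $O(1/W)$ by Lemma \ref{lem:pi}, and $\sum_{i<j}v_{ij}\tau_{ij}^2=|h|^2.$
Since $|\Lambda''|\le\Lambda'$ and $\Lambda'(t+s)\le e^{|s|}\Lambda'(t),$
\[
\log\frac{dP_h}{dP_0}=\sum_{i<j}\tau_{ij}(Y_{ij}-p_{ij})-\frac{|h|^2}2+O(1/W).
\]
The sum is $h'Z_N,$ where $Z_N\to N(0,I_q)$ in distribution under $P_0$ by the Lindeberg theorem.
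The submodel is therefore locally asymptotically normal with identity information, and $(\cI^\circ)^{1/2}(\beta_h-\beta)=h.$
The claim is the local asymptotic minimax theorem for this experiment \citep[Theorem 3.11.5]{vdvw1996}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:gain}}

\begin{proof}
Fix $b\in\R^q.$
By \eqref{eq:normal}, $\tz$ is orthogonal to every additive array.
Hence
\[
b'(\cI^p-\cI)b=\min_u\sum_{i<j}v_{ij}\{(b'\pi_i-u_i)+(b'\pi_j-u_j)\}^2,
\]
where $u$ ranges over vectors that are constant on the strata.
The sum is at most $2\sum_iv_i(b'\pi_i-u_i)^2.$
By Lemma \ref{lem:weights} and \eqref{eq:orders}, it is at least a constant multiple of the same quantity.
The minimum of $\sum_iv_i(b'\pi_i-u_i)^2$ is $b'D_\cG b.$
The last claim follows from $V^{uk}-V^p=\cI^{-1}(\cI^p-\cI)(\cI^p)^{-1}.$
\end{proof}

\subsection{Proof of Proposition \ref{prop:pi}}

\begin{proof}
By \eqref{eq:normal}, $\pi_i=\sum_j\mu_{ij}(z_{ij}-\pi_j),$ where $\mu_{ij}=w_jQ_{ij}/r_i$ is a probability vector in $j.$
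For $j\ne i,$ we have $Q_{ij}=e_{ij}+O(w_j).$
Separating the terms $j=i$ and $j=l$ gives
\[
\sum_{j=1}^Nw_j|Q_{ij}-Q_{lj}|\lesssim1+W\delta_{il}+W\kappa.
\]
Since $r_i\asymp W,$ it follows that $\sum_{j=1}^N|\mu_{ij}-\mu_{lj}|\lesssim\delta_{il}+\kappa+1/W.$
The bound on $\pi_i-\pi_l$ now follows from Lemma \ref{lem:pi}.
The last claim holds because $\sum_iv_i\lesssim m.$
\end{proof}

\subsection{Proof of Theorem \ref{thm:jml}}

Put $\eps_{ij}=Y_{ij}-p_{ij},$ $\xi_i=(d_i-\lambda_i)/r_i,$ and $s_i=d_i+\lambda_i.$

\begin{lemma}\label{lem:moments}
Let $A$ be a bounded matrix, and let $\gamma_i$ be bounded nonrandom numbers.
\begin{enumerate}
\item[(i)] $\sum_i\xi_i^2=O_p(1)$ and $\sum_i\xi_i^4=O_p(1/W).$ W.h.p., $\max_is_i\lesssim W$ and $\sum_id_i\asymp W^2.$
\item[(ii)] $\sum_is_i(A\xi)_i^k=O_p(W^2)$ for $k=2,4.$
\item[(iii)] $\xi'A\xi=O_p(1)$ and $\sum_i\gamma_i(\xi_i^2-\E\xi_i^2)=O_p(W^{-1/2}).$
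\end{enumerate}
\end{lemma}

\begin{proof}
We have $\E(d_i-\lambda_i)^2=v_i$ and $\E(d_i-\lambda_i)^4\le3v_i^2+v_i,$ while $\sum_iv_i\lesssim W^2$ and $\sum_iv_i^2\lesssim W^3.$
This gives the first two bounds in (i), and in particular $\max_i|\xi_i|=o_p(1).$
The rest of (i) follows from $d_i=\lambda_i+r_i\xi_i$ and Chebyshev's inequality for the number of links.

Each $(A\xi)_i$ is a linear form in the independent variables $\eps_{jl},$ with coefficients $O(1/W).$
Its fourth moment is therefore $O(m^2/W^4+m/W^4)=O(1).$
The same bound holds conditionally on $Y_{ij}=1,$ since fixing one link changes the form by $O(1/W).$
Thus $\E[s_i(A\xi)_i^k]\lesssim\lambda_i,$ which proves (ii).

Finally, $\xi'A\xi$ is a quadratic form in the $\eps_{jl}$ with coefficients $O(W^{-2}).$
Its mean is $O(m/W^2)$ and its variance is $O((m^2+m)/W^4).$
If $A$ is diagonal, only pairs of dyads that share an agent appear.
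The variance is then $O((\sum_iv_i^2+m)/W^4)=O(1/W).$
\end{proof}

Fix $L>0.$
For $b\in\R^q$ with $|b|\le L/W,$ let $\hat a(b)$ maximize the likelihood over the effects at the coefficient $\beta+b.$
Write $\hw_i=e^{\hat a_i(b)}$ and $\Delta=\hw-w.$
Until the end of Lemma \ref{lem:score}, all stochastic bounds are uniform in such $b,$ and factors written $O_p(1)$ do not depend on the agent.

\begin{lemma}\label{lem:fit}
W.h.p., $\hat a(b)$ exists and is unique for all $|b|\le L/W.$
Moreover, $\Delta=\xi+\zeta,$ where
\[
\|\zeta\|_1=O_p(1),\qquad\|\zeta\|_2=O_p(W^{-1/2}),\qquad\hw_i\le O_p(1)\,d_i/W.
\]
In particular, $\|\Delta\|_2=O_p(1)$ and $\|\Delta\|_\infty=o_p(1).$
W.h.p., $\max_i\hw_i\le2e^M$ and $\sum_i\hw_i\asymp W.$
\end{lemma}

\begin{proof}
\emph{Step 1: fitting each degree separately.}
Let $F_i(u)=\sum_jf(uw_je_{ij}).$
On $[0,2e^M],$ we have $F_i'\asymp W$ and $|F_i''|\lesssim W.$
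Also, $F_i(0)=0,$ $F_i(w_i)=\lambda_i,$ and $F_i'(w_i)=r_i.$
Since $\max_i|\xi_i|=o_p(1),$ w.h.p.\ every equation $F_i(\tw_i)=d_i$ has a solution in $[0,2e^M].$
With $\tilde\Delta=\tw-w,$ these solutions satisfy
\begin{align}\label{eq:tilde}
\tw_i\asymp d_i/W,\qquad|\tilde\Delta_i|\lesssim|\xi_i|,\qquad|\tilde\Delta_i-\xi_i|\lesssim\xi_i^2.
\end{align}
By Lemma \ref{lem:moments}(i), $\tilde\Delta-\xi$ obeys the two norm bounds claimed for $\zeta,$ and $\sum_i\tw_i\asymp W$ w.h.p.

\emph{Step 2: the gradient at $\tw.$}
For $d_i>0,$ let
\[
g_i=\sum_jf(\tw_i\tw_je_{ij}e^{z_{ij}'b})-d_i=\sum_j\big\{f(\tw_i\tw_je_{ij}e^{z_{ij}'b})-f(\tw_iw_je_{ij})\big\}.
\]
Removing the factor $e^{z_{ij}'b}$ changes this sum by $O(\tw_i).$
Taylor's theorem gives
\[
f(\tw_i\tw_je_{ij})-f(\tw_iw_je_{ij})=\tw_i\big\{Q_{ij}\tilde\Delta_j+O(w_j|\tilde\Delta_i||\tilde\Delta_j|+\tilde\Delta_j^2)\big\}.
\]
Sum over $j,$ using \eqref{eq:tilde} and $\|w\|_2\lesssim\sqrt W.$
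The ratio $R_i=g_i/d_i$ then satisfies
\[
|R_i|\le O_p(1)\,W^{-1}\big\{1+|(Q\xi)_i|+\sqrt W|\xi_i|\big\}.
\]
Because $d_i\ge1,$ Lemma \ref{lem:moments}(ii) with $k=4$ gives $\max_{i:d_i>0}|(Q\xi)_i|=O_p(\sqrt W).$
Together with part (i) and the case $k=2,$ this yields
\begin{align}\label{eq:R}
\max_i|R_i|=O_p(W^{-1/2}),\qquad\sum_id_iR_i^2=O_p(1).
\end{align}

\emph{Step 3: the exact fit.}
Isolated agents have $\hw_i=\tw_i=0.$
For the others, write the effects as $\log\tw_i+u_i,$ and let $\Phi(u)$ be the negative log-likelihood minus its value at $u=0.$
Its gradient at zero is $g.$
As in \citet{bach2010}, the inequality $\Lambda'(\eta+s)\ge e^{-|s|}\Lambda'(\eta)$ implies
\[
\log\frac{1+e^{\eta+t}}{1+e^\eta}-\Lambda(\eta)t\ \ge\ \Lambda'(\eta)(e^{-|t|}-1+|t|)\ \ge\ \tfrac13\Lambda'(\eta)\psi(t).
\]
At $u=0,$ the value of $\Lambda'$ for the pair $ij$ is of order $\tw_i\tw_j.$
By Lemma \ref{lem:weights} and \eqref{eq:tilde}, there is therefore $c>0$ such that, w.h.p.,
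\[
\Phi(u)\ge\sum_id_iR_iu_i+c\sum_id_i\psi(u_i)\quad\text{for all }u.
\]
If $|R_i|\le c/2,$ then $|R_iu_i|\le\frac c2\psi(u_i)+R_i^2/(2c).$
So \eqref{eq:R} gives, w.h.p.,
\[
\Phi(u)\ge\frac c2\sum_id_i\psi(u_i)-\frac1{2c}\sum_id_iR_i^2.
\]
Thus $\Phi$ is coercive.
Its Hessian is positive definite by Lemma \ref{lem:weights}, so it has a unique minimizer $\hat u.$
Since $\Phi(\hat u)\le0,$ we have $\sum_id_i\psi(\hat u_i)=O_p(1).$
As $d_i\ge1,$ this implies $\max_i|\hat u_i|=O_p(1),$ and then $\sum_id_i\hat u_i^2=O_p(1).$

It follows that $\hw_i=\tw_ie^{\hat u_i}\le O_p(1)d_i/W$ and $|\hw_i-\tw_i|\le O_p(1)d_i|\hat u_i|/W.$
By the Cauchy--Schwarz inequality and Lemma \ref{lem:moments}(i),
\[
\|\hw-\tw\|_1=O_p(1),\qquad\|\hw-\tw\|_2^2=O_p(1/W).
\]
Combining these bounds with Step 1 proves the lemma.
\end{proof}

The errors $\Delta_i$ need not be small relative to $w_i.$
The next lemma shows that they are small when tested against fixed arrays.

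\begin{lemma}\label{lem:plug}
Let $A$ be a bounded matrix.
Let $K_{ij}$ be nonrandom functions on $[0,2e^M]^2$ that are uniformly bounded and uniformly Lipschitz.
Then
\begin{enumerate}
\item[(i)] $\sum_is_i(A\Delta)_i^2=O_p(W^2);$
\item[(ii)] $\Delta'A\Delta=O_p(\sqrt W);$
\item[(iii)] $\sum_{i\ne j}\{\hw_i\hw_jK_{ij}(\hw_i,\hw_j)-w_iw_jK_{ij}(w_i,w_j)\}=o_p(W^2).$
\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) follows from Lemma \ref{lem:moments}(ii) and $\|A\zeta\|_\infty\lesssim\|\zeta\|_1.$

For (ii), both $\xi'A\xi$ and $\zeta'A\zeta$ are $O_p(1).$
Since $|\zeta_i|\le\hw_i+w_i+|\xi_i|\le O_p(1)s_i/W,$
\[
|\zeta'A\xi|\le\|\zeta\|_1^{1/2}\Big(\sum_i|\zeta_i|(A\xi)_i^2\Big)^{1/2}=O_p(\sqrt W).
\]
The term $\xi'A\zeta$ is handled by transposing $A.$

For (iii), replacing the arguments of $K_{ij}$ by $(w_i,w_j)$ changes the sum by $O(\|\Delta\|_\infty\|\hw\|_1^2)=o_p(W^2).$
With $A_{ij}=K_{ij}(w_i,w_j)$ and a zero diagonal, what remains is $w'(A+A')\Delta+\Delta'A\Delta.$
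This is $O_p(W)$ by (i), (ii), and $w_i\lesssim s_i/W.$
\end{proof}

Let $\cL$ be the profile log-likelihood, which is concave on $\R^q.$
On the event of Lemma \ref{lem:fit}, it is smooth on the ball of radius $L/W$ around $\beta,$ by the implicit function theorem.

\begin{lemma}\label{lem:score}
Uniformly in $|b|\le L/W,$ we have $\nabla\cL(\beta+b)=S+B-\cI b+o_p(W).$
\end{lemma}

\begin{proof}
Let $x_{ij}^*=\hw_i\hw_je_{ij}$ and $p_{ij}^*=f(x_{ij}^*e^{z_{ij}'b}).$
The likelihood equations for the effects are $\sum_j(Y_{ij}-p_{ij}^*)=0,$ and they also hold for isolated agents.
We may therefore subtract $\pi_i+\pi_j$ from $z_{ij}$ in the profile score:
\[
\nabla\cL(\beta+b)=\sum_{i<j}z_{ij}(Y_{ij}-p_{ij}^*)=S-\sum_{i<j}\tz_{ij}(p_{ij}^*-p_{ij}).
\]
Expanding in $b$ gives
\[
p_{ij}^*-f(x_{ij}^*)=\frac{x_{ij}^*}{(1+x_{ij}^*)^2}z_{ij}'b+O(x_{ij}^*|b|^2).
\]
By Lemma \ref{lem:plug}(iii) and $\sum_{i<j}v_{ij}\tz_{ij}z_{ij}'=\cI,$ this part contributes $-\cI b+o_p(W).$
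It remains to prove
\begin{align}\label{eq:goal}
\sum_{i<j}\tz_{ij}\{f(x_{ij}^*)-f(x_{ij})\}=-B+o_p(W).
\end{align}
Put $\eta_{ij}=x_{ij}^*-x_{ij}=e_{ij}(w_j\Delta_i+w_i\Delta_j+\Delta_i\Delta_j).$
We use the exact identity
\begin{align}\label{eq:exact}
f(x_{ij}^*)-f(x_{ij})=\frac{\eta_{ij}}{(1+x_{ij})^2}-\frac{\eta_{ij}^2}{(1+x_{ij})^2(1+x_{ij}^*)}.
\end{align}
The first term on the right contributes
\[
\sum_i\frac{\Delta_i}{w_i}\sum_jv_{ij}\tz_{ij}+\sum_{i<j}Q_{ij}\tz_{ij}\Delta_i\Delta_j.
\]
The first sum is zero by \eqref{eq:normal}, and the second is $O_p(\sqrt W)$ by Lemma \ref{lem:plug}(ii).

For the second term of \eqref{eq:exact}, note that
\[
\sum_{i<j}(w_j\Delta_i+w_i\Delta_j)^2=O_p(W),\qquad\sum_{i<j}\Delta_i^2\Delta_j^2=O_p(1),\qquad\max_{i<j}|\eta_{ij}|=o_p(1).
\]
We may thus replace $1+x_{ij}^*$ by $1+x_{ij}$ at a cost $o_p(W).$
By the Cauchy--Schwarz inequality, we may then replace $\eta_{ij}^2$ by $e_{ij}^2(w_j\Delta_i+w_i\Delta_j)^2$ at a cost $O_p(\sqrt W).$
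The cross terms $w_iw_j\Delta_i\Delta_j$ contribute $O_p(\sqrt W)$ by Lemma \ref{lem:plug}(ii).
What remains is $-\sum_i\Gamma_i\Delta_i^2,$ where
\[
\Gamma_i=\sum_j\frac{\tz_{ij}e_{ij}^2w_j^2}{(1+x_{ij})^3},\qquad|\Gamma_i|\lesssim\kappa W\lesssim W.
\]
The bound on $\|\zeta\|_2$ and Lemma \ref{lem:moments}(iii) give
\[
\sum_i\Gamma_i\Delta_i^2=\sum_i\Gamma_i\,\E\xi_i^2+O_p(\sqrt W).
\]
Since $\E\xi_i^2=w_i^2/v_i$ and $x_{ij}^2/(1+x_{ij})^3=v_{ij}p_{ij},$ the sum on the right equals $B.$
This proves \eqref{eq:goal}.
It also shows that $|B|\lesssim\kappa W,$ because $\sum_i\E\xi_i^2\lesssim1.$
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:jml}]
We have $S+B=O_p(W),$ and the eigenvalues of $\cI$ are of order $W^2.$
By Lemma \ref{lem:score}, $b'\nabla\cL(\beta+b)<0$ on the sphere $|b|=L/W$ with limiting probability as close to one as desired, provided $L$ is large.
On this event, concavity implies that $\cL$ has a maximizer and that all its maximizers lie inside the sphere.
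Lemma \ref{lem:score} then gives the expansion of $\hat\beta.$
Because Lemmas \ref{lem:fit} and \ref{lem:plug} are uniform in $b,$ they apply at $b=\hat\beta-\beta.$

We turn to $\hat\cI.$
Let $\hat e_{ij}$ and $\hat Q_{ij}$ be the values of $e_{ij}$ and $Q_{ij}$ at the estimate, so that $\max_{i,j}|\hat Q_{ij}-Q_{ij}|=o_p(1).$
Define
\[
\hat r_i=\sum_j\hat Q_{ij}\hw_j,\qquad\nu_i=\sum_j\hat Q_{ij}\tz_{ij}\hw_j.
\]
W.h.p., $\hat r_i\asymp W$ for all $i.$
By \eqref{eq:normal}, uniformly in $i,$
\[
\hat r_i-r_i=\sum_jQ_{ij}\Delta_j+o_p(W),\qquad\nu_i=\sum_jQ_{ij}\tz_{ij}\Delta_j+o_p(W).
\]
Lemma \ref{lem:plug}(i) and $\hw_i\le O_p(1)s_i/W$ then yield
\begin{align}\label{eq:rows}
\sum_i\hw_i\{(\hat r_i-r_i)^2+|\nu_i|^2\}=o_p(W^3).
\end{align}
On the non-isolated agents, $\tz_{ij}-\hat z_{ij}=u_i+u_j$ is the $\hat v$-weighted projection of $\tz$ on additive arrays.
Hence
\[
\sum_{i<j}\hat v_{ij}|u_i+u_j|^2=\sum_i\hw_iu_i'\nu_i\le\Big(\sum_i\hw_i|u_i|^2\Big)^{1/2}\Big(\sum_i\hw_i|\nu_i|^2\Big)^{1/2}.
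\]
By Lemma \ref{lem:weights}, the left side is at least $cW\sum_i\hw_i|u_i|^2$ w.h.p.
With \eqref{eq:rows}, we obtain
\begin{align}\label{eq:zhat}
\sum_{i<j}\hat v_{ij}|\hat z_{ij}-\tz_{ij}|^2=o_p(W^2).
\end{align}
Thus $\hat\cI=\sum_{i<j}\hat v_{ij}\tz_{ij}^{\otimes2}+o_p(W^2).$
Replacing $\hat e_{ij}$ by $e_{ij}$ and applying Lemma \ref{lem:plug}(iii) gives $\hat\cI=\cI+o_p(W^2).$
Since $-\hat\cI$ is the Hessian of $\cL$ at $\hat\beta,$ the maximizer is unique w.h.p.

Finally, write
\[
\hat B=\sum_{i\ne j}\hw_i\hw_j\,\frac{\hw_j\hat e_{ij}^2\hat z_{ij}}{(1+\hw_i\hw_j\hat e_{ij})^3\,\hat r_i}.
\]
By \eqref{eq:zhat}, \eqref{eq:rows}, and the Cauchy--Schwarz inequality, replacing in turn $\hat z_{ij}$ by $\tz_{ij}$ and $\hat r_i$ by $r_i$ costs $o_p(W).$
So does replacing $\hat e_{ij}$ by $e_{ij}.$
Now apply Lemma \ref{lem:plug}(iii) with
\[
K_{ij}(s,t)=\frac W{r_i}\,\frac{t\,e_{ij}^2\tz_{ij}}{(1+st\,e_{ij})^3}
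\]
to get $\hat B=B+o_p(W).$
Therefore $\hat\beta^{bc}-\beta=\cI^{-1}S+o_p(1/W).$
The same expansion holds for $\hat\beta$ when $\kappa\to0.$
The normal limits follow from the one for $\cI^{-1/2}S.$
\end{proof}

\subsection{Proof of Theorem \ref{thm:cml}}

The main step is to show that the degrees do not predict the efficient score.

\begin{lemma}\label{lem:switch}
$\E\big|\E[S\mid d]\big|^2\lesssim W.$
\end{lemma}

\begin{proof}
Take one coordinate of $z.$
Let $H_{ij}=v_{ij}\tz_{ij}$ and $H_{ii}=0.$
This matrix is symmetric, its rows sum to zero, and $|H_{ij}|\lesssim w_iw_j.$
For distinct $i,j,k,l,$ define
\begin{align*}
J_{ijkl}&=\frac{Y_{ij}Y_{kl}(1-Y_{ik})(1-Y_{jl})}{p_{ij}p_{kl}(1-p_{ik})(1-p_{jl})}\\
&=\Big(1+\frac{\eps_{ij}}{p_{ij}}\Big)\Big(1+\frac{\eps_{kl}}{p_{kl}}\Big)\Big(1-\frac{\eps_{ik}}{1-p_{ik}}\Big)\Big(1-\frac{\eps_{jl}}{1-p_{jl}}\Big).
\end{align*}
The events $J_{ijkl}>0$ and $J_{ikjl}>0$ fix the same four dyads.
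On either event, those dyads give one link to each of the four agents.
The remaining dyads are independent of them, so $\E[J_{ijkl}\varphi(d)]=\E[J_{ikjl}\varphi(d)]$ for every function $\varphi.$
Hence
\[
U=\frac1{2W^2}\sum_{i,j,k,l\text{ distinct}}H_{ij}w_kw_l\,(J_{ijkl}-J_{ikjl})
\]
satisfies $\E[U\mid d]=0.$
It suffices to show that $\E(U-S)^2\lesssim W.$
We expand $U$ in products of the $\eps$'s over distinct dyads.
These products are orthogonal, and the constant term is zero.

The linear part of $J_{ijkl}-J_{ikjl}$ is
\[
\frac{\eps_{ij}}{v_{ij}}+\frac{\eps_{kl}}{v_{kl}}-\frac{\eps_{ik}}{v_{ik}}-\frac{\eps_{jl}}{v_{jl}}.
\]
The first term contributes $\sum_{i<j}\tz_{ij}\eps_{ij}\{1+O(1/W)\}$ to $U.$
In the second, $\sum_{i,j\notin\{k,l\}}H_{ij}=2H_{kl},$ so the coefficient of $\eps_{kl}$ is $O(W^{-2}).$
In the third, the zero row sums give
\[
\sum_{j\notin\{i,k\}}H_{ij}(W-w_i-w_k-w_j)=O(w_iW),
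\]
so the coefficient of $\eps_{ik}$ is $O(1/W).$
The fourth term is analogous.
The linear part of $U$ therefore differs from $S$ by a variable with variance $O(m/W^2)=O(1).$

Now consider the product over a set $E$ of two or more of the four dyads.
By \eqref{eq:orders}, one tuple $(i,j,k,l)$ contributes to its coefficient at most a constant times $W^{-2}\prod w_n,$ where $n$ runs over the agents of the tuple not covered by $E.$
There are two cases.

If $E$ covers all four agents, its total coefficient is $O(W^{-2}).$
Such a set contains two disjoint dyads, and each pair of disjoint dyads lies in a bounded number of such sets.
These terms have total variance $O(m^2/W^4)=O(1).$

Otherwise $E$ consists of two dyads sharing an agent.
Summing over the uncovered agent shows that its coefficient is $O(1/W).$
These terms have total variance $O(\sum_iv_i^2/W^2)=O(W).$
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:cml}]
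The difference $T(Y)-S$ is a function of $d.$
So, by Lemma \ref{lem:switch},
\begin{align}\label{eq:cscore}
\nabla\cL_c(\beta)=T(Y)-\E[T(Y)\mid d]=S-\E[S\mid d]=S+o_p(W).
\end{align}
Fix $h\in\R^q,$ and mark with a dagger the quantities at the parameters $(a,\beta+h/W).$
Then $v_{ij}^\dagger/v_{ij}=1+O(1/W)$ uniformly, so $\cI^\dagger=\cI+O(W).$
The law $P^\dagger$ thus satisfies our assumptions with a larger $M.$
The true law $P$ is contiguous to $P^\dagger,$ because
\[
\E^\dagger\Big(\frac{dP}{dP^\dagger}\Big)^2=\prod_{i<j}\Big\{1+\frac{(p_{ij}-p_{ij}^\dagger)^2}{v_{ij}^\dagger}\Big\}\le\exp(Cm/W^2)=O(1).
\]
By the Pythagorean theorem for the $v^\dagger$-weighted projection,
\[
\sum_{i<j}v_{ij}^\dagger|\tz_{ij}-\tz_{ij}^\dagger|^2=\sum_{i<j}v_{ij}^\dagger|\tz_{ij}|^2-\operatorname{tr}\cI^\dagger=O(W).
\]
Applying \eqref{eq:cscore} under $P^\dagger$ therefore gives
\[
\nabla\cL_c(\beta+h/W)=\sum_{i<j}\tz_{ij}(Y_{ij}-p_{ij}^\dagger)+o_p(W)=S-\cI h/W+o_p(W).
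\]
By contiguity, this also holds under $P.$

The function $t\mapsto h'\nabla\cL_c(\beta+th/W)$ is nonincreasing, so its integral over $[0,1]$ lies between its left and right Riemann sums.
Applying the last display on a finite grid and then refining the grid gives
\[
\cL_c(\beta+h/W)-\cL_c(\beta)=h'\frac SW-\frac12h'\frac{\cI}{W^2}h+o_p(1)\quad\text{for each }h.
\]
We use the Basic Corollary of \citet{hjort1993}.
It states that if concave random functions equal $h'U_N-h'Ah/2+o_p(1)$ for each $h,$ with $U_N=O_p(1)$ and $A$ positive definite, then their maximizers exist w.h.p.\ and equal $A^{-1}U_N+o_p(1).$
Every subsequence has a further subsequence along which $\cI/W^2$ converges to a positive definite matrix.
Applying the corollary along it yields $W(\hat\beta^c-\beta)=W\cI^{-1}S+o_p(1),$ which proves the theorem.
\end{proof}

\end{document}
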